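\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\N}{\mathbb N}
\newcommand{\Sd}{{\mathbb S^{d-1}}}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Two-sided heat kernel bounds for equations\\ driven by singular stable noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
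\noindent
We prove two-sided small-time bounds for the transition density of $\dd X_t=A(X_{t-})\,\dd Z_t$, where $Z$ is an arbitrary nondegenerate symmetric stable process and $A$ is a bounded, Lipschitz and uniformly invertible matrix field. This includes cylindrical noise with a non-diagonal matrix. The density is in general not comparable to the one with frozen coefficients, in either direction. It is described instead by chains of jumps. If jumps are cut off below the reciprocal of the Lipschitz constant, the density is comparable, at bounded distances, to a fixed power of one explicit kernel. Without a cutoff, we obtain two-sided bounds by series of such powers, and conditions under which finitely many terms suffice.
\end{abstract}

\section{Introduction}

Let $d\ge2$ and $\alpha\in(0,2)$. A probability measure $\sigma$ on $\Sd$ determines a symmetric $\alpha$-stable process $Z$ with L\'evy measure
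\[
\nu(B)=\int_\Sd\int_\R\one_B(\tau\theta)\,|\tau|^{-1-\alpha}\,\dd\tau\,\sigma(\dd\theta).
\]
Given a matrix field $A:\Rd\to\R^{d\times d}$, we consider the equation
\begin{equation}\label{sde}
\dd X_t=A(X_{t-})\,\dd Z_t,\qquad X_0=x.\tag{SDE}
\end{equation}
A basic problem is to determine its transition density $p_t(x,y)$ up to multiplicative constants.

If $\sigma$ has a smooth positive density, the answer is classical: for small times, $p_t(x,\cdot)$ is comparable to the density of the \emph{frozen process} $x+A(x)Z_t$. Much less is known for singular $\sigma$. The standard example is the \emph{cylindrical} process, $\sigma=\frac1d\sum_i\delta_{e_i}$, whose coordinates are independent. Its density is comparable to $\prod_i\rho_t(y_i)$, where
\[
\rho_t(\tau):=t\,\big(t^{1/\alpha}+|\tau|\big)^{-1-\alpha}.
\]
For cylindrical noise and diagonal $A$, the frozen density is still the right answer \cite{KR}. For non-diagonal $A$, the directions in which $X$ can jump change from point to point, and $p_t(x,\cdot)$ may even be unbounded \cite{KRS}. To our knowledge, neither a two-sided estimate nor a candidate for the comparison function has been available in this case.

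This paper gives such estimates for every $\alpha$ and every nondegenerate $\sigma$.

\subsection{Main results}

We work under three assumptions:
\begin{align}
&\sigma\text{ is not concentrated on a proper linear subspace of }\Rd,\tag{ND}\label{nd}\\
&\|A(x)\|\le\Lambda\text{ and }\|A(x)^{-1}\|\le\Lambda\text{ for all }x\in\Rd,\tag{Ell}\label{ell}\\
&\|A(x)-A(y)\|\le L|x-y|\text{ for all }x,y\in\Rd.\tag{Lip}\label{lip}
\end{align}
For $\lambda\in(0,\infty]$, let $Z^\lambda$ be the process $Z$ without its jumps of size greater than $\lambda$. Let $P^\lambda_t(x,\dd y)$ be the transition kernel of \eqref{sde} driven by $Z^\lambda$. We fix a cutoff $T\in(0,\infty)$ with $LT<1$ and call $(d,\alpha,\sigma,\Lambda,L,T)$ the \emph{data}.

A jump $\tau\theta$ of the noise moves the solution by the map
\[
V_{\theta,\tau}(x):=x+\tau A(x)\theta .
\]
Our comparison functions are built from a single jump, blurred at the scale $t^{1/\alpha}$.

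\begin{definition}
For $t>0$ and $r:=t^{1/\alpha}$, the \emph{one-jump kernel} is
\[
k_t(x,y):=r^{-d}\int_\Sd\int_{-T}^T\one\big\{|y-V_{\theta,\tau}(x)|\le r\big\}\,\rho_t(\tau)\,\dd\tau\,\sigma(\dd\theta).
\]
The \emph{chain kernels} are its powers: $k_t^1:=k_t$ and $k_t^{n+1}(x,y):=\int k^n_t(x,z)k_t(z,y)\,\dd z$. For $\kappa>0$, we put
\[
H_t^\kappa:=\frac1\kappa\sum_{n\ge1}n^{-\kappa n}\,k_t^n .
\]
\end{definition}

For cylindrical noise, $k_t(x,\cdot)$ is supported on $d$ tubes of radius $r$ that point along the columns of $A(x)$.

\begin{theorem}[Two-sided bounds for truncated noise]\label{thm:trunc}
Assume \eqref{nd}, \eqref{ell}, \eqref{lip} and $LT<1$. There are $t_*>0$ and $\kappa\ge1$, depending only on the data, such that $P_t^T(x,\cdot)$ has a density $p_t^T(x,\cdot)$ for all $t\in(0,t_*]$ and $x\in\Rd$, and the following holds uniformly in these $t$ and $x$.
\begin{enumerate}[(a)]
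\item For almost every $y\in\Rd$,
\[
H^\kappa_t(x,y)\le p_t^T(x,y)\le H^{1/\kappa}_t(x,y).
\]
\item For every $R>0$, there are $N\in\N$ and $C\ge1$, depending only on the data and $R$, such that
\begin{equation}\label{hk}
C^{-1}k_t^N(x,y)\le p^T_t(x,y)\le C\,k_t^N(x,y)\quad\text{for almost every }y\in B_R(x).\tag{HK}
\end{equation}
\end{enumerate}
\end{theorem}

Part (a) is a bound of Aronson type, with different constants in the exponents on the two sides. In part (b), both sides are multiples of the same finite-dimensional integral.

Let us describe the proof. Since $LT<1$, the maps $V_{\theta,\tau}$ with $|\tau|\le T$ are uniformly bi-Lipschitz. A jump therefore neither concentrates mass below the scale $r$ nor magnifies an error of size $r$ by more than a constant factor. This lets us replace the motion between jumps longer than $r$ by uniform distributions on balls, which leads to (a). For (b), we call a jump long if it exceeds about $r^{4/5}$. Chains with many long jumps are negligible. Between two long jumps, $A$ is constant to the accuracy $r$. Any $d+1$ jump directions then satisfy a linear relation, and this relation removes one jump at a bounded cost.

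\medskip

We now turn to \eqref{sde} without a cutoff. The remaining jumps have the intensity kernel
\[
\cJ(x,B):=\int_\Sd\int_{|\tau|>T}\one_B\big(V_{\theta,\tau}(x)\big)\,|\tau|^{-1-\alpha}\,\dd\tau\,\sigma(\dd\theta),
\]
of total mass $\omega:=2T^{-\alpha}/\alpha$. These jumps can focus. For a family of kernels $F=(F_t)$, we set $[F]^0_t:=F_t$ and
\[
[F]_t^m:=\int_{t_0+\dots+t_m=t}F_{t_0}\cJ F_{t_1}\cdots\cJ F_{t_m}\,\dd t_1\cdots\dd t_m,
\qquad
K_t^N:=\sum_{m=0}^N[k^N]^m_t .
\]
Here all $t_j$ are positive, and products are compositions of kernels. Either of the following conditions limits the focusing:
\begin{align}
&\textstyle\int_\Rd\cJ(x,B)\,\dd x\le c_0|B|\ \text{ for all Borel sets }B,\tag{In}\label{in}\\
&\sigma\big(B_\eps(\theta)\big)\le c_0\eps^\beta\ \text{ for all }\theta,\eps,\text{ where }0\le\beta\le d-1<\alpha+\beta.\tag{Reg}\label{reg}
\end{align}

\begin{theorem}[Two-sided bounds for stable noise]\label{thm:stable}
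Under the assumptions of Theorem~\ref{thm:trunc}, the solution of \eqref{sde} has a density $p_t(x,\cdot)$ that satisfies the following, uniformly in $t\in(0,t_*]$ and $x\in\Rd$.
\begin{enumerate}[(a)]
\item For almost every $y\in\Rd$,
\[
e^{-\omega t}\sum_{m\ge0}[H^\kappa]^m_t(x,y)\le p_t(x,y)\le\sum_{m\ge0}[H^{1/\kappa}]^m_t(x,y).
\]
\item For all $R,M>0$, there are $N$ and $C$, depending only on the data, $R$ and $M$, such that every Borel set $B\subset B_R(x)$ with $|B|\ge t^M$ satisfies
\[
C^{-1}\int_BK^N_t(x,y)\,\dd y\le\mathbb P_x(X_t\in B)\le C\int_BK^N_t(x,y)\,\dd y .
\]
\item Assume \eqref{in} or \eqref{reg}. For every $R>0$, there are $N$ and $C$, depending only on the data, $R$ and the constants in that condition, such that
\[
C^{-1}K^N_t(x,y)\le p_t(x,y)\le C\,K^N_t(x,y)\quad\text{for almost every }y\in B_R(x).
\]
\end{enumerate}
\end{theorem}

Condition \eqref{reg} holds for every $\sigma$ if $d=2$ and $\alpha>1$. For cylindrical noise, \eqref{in} holds if $A$ is diagonal. It also holds if $A$ is lower triangular with unit diagonal and its $i$-th column depends only on $x_1,\dots,x_i$, because the maps $V_{e_i,\tau}$ then preserve volume. Without \eqref{in} or \eqref{reg}, we do not claim a pointwise upper bound by finitely many terms. We also do not determine the smallest admissible $N$.

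Our last result shows that the chain kernels cannot be replaced by a frozen density, even for smooth coefficients close to the identity.

\begin{proposition}[Failure of the frozen density]\label{prop:ex}
Let $Z$ be cylindrical and $T=1$. In each case below, there are a smooth field $A$, arbitrarily close to the identity in $C^1$, and a point $y$ such that the stated bounds hold almost everywhere on $B_{r/4}(y)$ for all small $t$. Here $\bar p_t$ denotes the density of either $A(0)Z_t$ or $A(y)Z_t$, and $c,C>0$ do not depend on $t$.
\begin{enumerate}[(a)]
\item For any $d\ge2$: $\ \bar p_t\le Ct^d$, while $p_t(0,\cdot)$ and $p^T_t(0,\cdot)$ are at least $c\,t^{2-(d-1)/\alpha}$.
\item For $d=3$: $\ \bar p_t\ge c\,t^{2-1/\alpha}$, while $p^T_t(0,\cdot)\le C\,t^{3-1/\alpha}$.
\end{enumerate}
\end{proposition}

\subsection{Related literature}

Two-sided bounds for stable-like processes with a smooth positive spectral density are due to Kolokoltsov \cite{Kol}. Chen and Zhang \cite{CZ} treat H\"older continuous jump kernels that are comparable to $|z|^{-d-\alpha}$. For singular spectral measures, already the density of $Z$ is delicate; see Watanabe \cite{Wat}. Bogdan, Knopova and Sztonyk \cite{BKS} obtain upper bounds for variable coefficients under a condition like \eqref{reg}, and Huang \cite{Hua} estimates densities of equations with tempered noise. In both works, the jump measures at all points are dominated by a single L\'evy measure. This assumption fails for cylindrical noise as soon as the columns of $A$ rotate.

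Equations with cylindrical noise were studied by Bass and Chen \cite{BC}, who prove weak uniqueness for continuous $A$. The closest two-sided estimate is that of Kulczycki and Ryznar \cite{KR} for diagonal $A$. Its counterpart for symmetric processes that jump along the coordinate axes is due to Kassmann, Kim and Kumagai \cite{KKK}. In both cases the jump directions are fixed.

For general Lipschitz $A$ and $\alpha<1$, Kulczycki, Ryznar and Sztonyk \cite{KRS} prove the strong Feller property. They apply Levi's method to the truncated equation and then add the long jumps. Knopova, Kulik and Schilling \cite{KKS} allow general spectral measures. They write the density as a principal part plus a remainder, which is small in $L^1$ and, under further conditions, in the supremum norm. Section~\ref{sec:small} is a variant of these constructions. Remainder estimates of this kind do not determine the size of the density far from the diagonal, as Proposition~\ref{prop:ex} illustrates.

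The principle that the small-time density of a jump process is governed by the chains of jumps between two points goes back to L\'eandre \cite{Lea}, Ishikawa \cite{Ish} and Picard \cite{Pic}. They study asymptotics at fixed points for smooth coefficients. Our bounds are uniform in $t$, $x$ and $y$, and they require only \eqref{lip}.

Finally, Bux and Hepp \cite{BH} use the maps $V_{\theta,\tau}$ and their compositions to compare quadratic forms. Lemma~\ref{lem:conn} below is a version of their connectedness theorem \cite[Theorem 3.1]{BH}. We include a short proof of the part we need.

\subsection{Notation and preliminaries}

Constants $c,C>0$ depend only on the data, unless a subscript indicates otherwise. The number $t_*\le\min\{1,T^\alpha\}$ will be decreased finitely many times, depending only on the data. Throughout, $r=t^{1/\alpha}$.

We identify a Borel function $F(x,y)$ with the kernel $F(x,y)\,\dd y$, and a map $V$ with the kernel $\delta_{V(x)}$. Kernels are multiplied by $FG(x,B)=\int F(x,\dd z)G(z,B)$. Thus $VF(x,y)=F(V(x),y)$. An inequality involving $P_t^\lambda$ is an inequality of measures, valid for every $x$. We write
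\[
b_{t,M}(x,y):=r^{-d}\one\{|x-y|\le Mr\},\qquad
J_t:=\int_\Sd\int_{-T}^TV_{\theta,\tau}\,\rho_t(\tau)\,\dd\tau\,\sigma(\dd\theta),
\]
so that $k_t=J_tb_{t,1}$. Note that $\int_\R\rho_t=2/\alpha$. When $t$ is fixed, we write $b_M$, $J$ and $k$.

For $|\tau|\le T$, assumption \eqref{lip} gives
\begin{equation}\label{bi}
(1-LT)|x-x'|\le|V_{\theta,\tau}(x)-V_{\theta,\tau}(x')|\le2|x-x'|.
\end{equation}
If a continuous map $\phi$ on a Borel set $D$ satisfies $|\phi(x)-\phi(x')|\ge a|x-x'|$, then its inverse is Lipschitz, and
\begin{equation}\label{cov}
\int_Df\circ\phi\le a^{-d}\int_\Rd f\qquad\text{for }f\ge0.
\end{equation}
We measure kernels in the norms
\[
\|F\|_t:=\max\Big\{\sup_x\int|F(x,y)|\,\dd y,\ \sup_y\int|F(x,y)|\,\dd x,\ t^{d/\alpha}\sup|F|\Big\}.
\]
Each of them is submultiplicative. By \eqref{bi} and \eqref{cov}, $\|V_{\theta,\tau}F\|_t\le C\|F\|_t$ for $|\tau|\le T$. In particular, $\|k_t\|_t\le C$. If $t=t_0+\dots+t_m$, then
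\begin{equation}\label{prod}
\|F_0\cdots F_m\|_t\le(m+1)^{d/\alpha}\prod_{j=0}^m\|F_j\|_{t_j}.
\end{equation}
To bound the supremum in \eqref{prod}, use the supremum of the factor with the largest $t_j$. Integrate the factors to its left in their second variable and those to its right in their first.

Let $\lambda\le\lambda'\le\infty$, and let $\Pi=\int_\Sd\int_{\lambda<|\tau|\le\lambda'}V_{\theta,\tau}|\tau|^{-1-\alpha}\,\dd\tau\,\sigma(\dd\theta)$ have total mass $|\Pi|$. Conditioning on the jumps of $Z^{\lambda'}-Z^\lambda$ gives the standard interlacing formula (see \cite[Chapter 6]{App}):
\begin{equation}\label{inter}
P^{\lambda'}_t=e^{-|\Pi|t}\sum_{n\ge0}\int_{t_0+\dots+t_n=t}P^\lambda_{t_0}\Pi P^\lambda_{t_1}\cdots\Pi P^\lambda_{t_n}\,\dd t_1\cdots\dd t_n .
\end{equation}

Section~\ref{sec:chains} collects properties of the chain kernels, and Section~\ref{sec:small} treats the small jumps. The lower and upper bounds of Theorem~\ref{thm:trunc} are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}. Theorem~\ref{thm:stable} follows in Section~\ref{sec:stable}, and Proposition~\ref{prop:ex} in Section~\ref{sec:ex}.

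\section{Chains of jumps}\label{sec:chains}

This section is deterministic. Its goal is the following list of pointwise inequalities.

\begin{theorem}[Properties of the chain kernels]\label{thm:chains}
There are $\eps_0,\kappa_0>0$, depending only on the data, such that the following holds for $t\le t_*$ and $M\in\N$.
\begin{enumerate}[(a)]
\item $k\le Ck^2$ and $b_M+Jb_M\le C^Mk^{4M}$.
\item If $Mr\le\eps_0$, then $b_M\le CM^{d(1+\alpha)}k^d$.
\item If $0<s\le t$, then $k_s^{d+1}\ge c\,(s/t)^{\kappa_0}k_t$.
\item For every $R>0$, there are $N_0,M_0$, depending only on the data and $R$, with $k_t^{N_0}(x,y)\ge c_Rt^{M_0}$ whenever $|x-y|\le R$.
\end{enumerate}
\end{theorem}

By (a), $k^n\le C^{n'-n}k^{n'}$ for $1\le n\le n'$. We will use this without further comment.

A \emph{chain} with directions $\theta_1,\dots,\theta_m$ and lengths $\tau_1,\dots,\tau_m\in[-T,T]$ is a sequence $x_0,\dots,x_m$ with $x_j=V_{\theta_j,\tau_j}(x_{j-1})$. By \eqref{ell} and \eqref{lip},
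\begin{equation}\label{freeze}
\Big|x_m-x_0-A(x_0)\sum_j\tau_j\theta_j\Big|\le L\Lambda\Big(\sum_j|\tau_j|\Big)^2 .
\end{equation}

\begin{lemma}[Connectedness]\label{lem:conn}
There are $\eps_0>0$ and a set $\Theta\subset(\Sd)^d$ with $\sigma^{\otimes d}(\Theta)>0$ such that the following holds. If $(\theta_1,\dots,\theta_d)\in\Theta$ and $|x-y|\le\eps_0$, then there is a chain from $x$ to $y$ with these directions and with lengths $|\tau_j|\le C|x-y|$.
\end{lemma}

\begin{proof}
Let $S$ be the matrix with columns $\theta_1,\dots,\theta_d$. By \eqref{nd}, the set $\Theta=\{\Lambda\|S^{-1}\|\le C_1\}$ has positive measure for some $C_1$. Let $\Psi(\tau)$ be the endpoint of the chain from $x$ with lengths $\tau=(\tau_1,\dots,\tau_d)$, and put
\[
F(\tau):=\tau-(A(x)S)^{-1}\big(\Psi(\tau)-y\big).
\]
By \eqref{freeze}, $|F(\tau)|\le C_1\big(|x-y|+dL\Lambda|\tau|^2\big)$. If $\eps_0$ is small, the closed ball of radius $2C_1|x-y|$ lies in $[-T,T]^d$, and $F$ maps it into itself. Brouwer's theorem gives a fixed point $\tau$, and then $\Psi(\tau)=y$.
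\end{proof}

Let $k_{t,\theta}$ be defined like $k_t$, but with the direction $\theta$ fixed, so that $k_t=\int k_{t,\theta}\,\sigma(\dd\theta)$.

\begin{lemma}\label{lem:tube}
Let $t\le T^\alpha$, and let $x_0,\dots,x_m$ be a chain. If $|z-x_{j-1}|\le r/4$ and $|z'-x_j|\le r/4$, then
\begin{equation}\label{step}
k_{t,\theta_j}(z,z')\ge c\,r^{-d}(1+|\tau_j|/r)^{-1-\alpha}.
\end{equation}
Consequently,
\[
k_{t,\theta_1}\cdots k_{t,\theta_m}(x_0,x_m)\ge c^mr^{-d}\prod_{j=1}^m(1+|\tau_j|/r)^{-1-\alpha}.
\]
\end{lemma}

\begin{proof}
If $|\tau-\tau_j|\le r/(4\Lambda)$, then \eqref{bi} gives $|z'-V_{\theta_j,\tau}(z)|\le r/4+r/2+r/4=r$. The set of such $\tau$ in $[-T,T]$ has length at least $r/(4\Lambda)$. On this set, $\rho_t(\tau)\ge cr^{-1}(1+|\tau_j|/r)^{-1-\alpha}$. This proves \eqref{step}. For the second claim, integrate the intermediate points over the balls $B_{r/4}(x_j)$.
\end{proof}

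\begin{proof}[Proof of Theorem~\ref{thm:chains}]
We may assume $t_*\le\eps_0^\alpha$.

(a) The lengths $|\tau|\le r/(2\Lambda)$ show that $k\ge cb_{1/2}$. If $a\ge\frac12$ and $|x-y|\le(a+\frac14)r$, then $B_{ar}(x)\cap B_{r/2}(y)$ contains a ball of radius $r/8$. Hence
\[
b_{a+1/4}\le Cb_ab_{1/2}\le Cb_ak,
\]
with $C$ independent of $a$. In particular, $k\le Jb_{5/4}\le Ck^2$. Iterating from $a=\frac12$ and from $a=1$ gives $b_M\le C^Mk^{4M-1}$ and $Jb_M\le C^Mk^{4M-3}$.

(b) Apply Lemma~\ref{lem:tube} to the chains of Lemma~\ref{lem:conn}, and integrate over $\Theta$.

(c) Fix $\theta,x,y$ with $k_{t,\theta}(x,y)>0$, and choose $\tau\in[-T,T]$ with $|y-V_{\theta,\tau}(x)|\le r$. Any other such length is within $2\Lambda r$ of $\tau$. Therefore
\[
k_{t,\theta}(x,y)\le Cr^{-d}(1+|\tau|/r)^{-1-\alpha}.
\]
For each tuple in $\Theta$, Lemma~\ref{lem:conn} continues the jump from $x$ to $V_{\theta,\tau}(x)$ by $d$ jumps of length at most $Cr$ that end in $y$. We apply Lemma~\ref{lem:tube} at time $s$ and integrate over $\Theta$. With $\kappa_0=(d+1)(1+\alpha)/\alpha$, this gives
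\[
k_{s,\theta}k_s^d(x,y)\ge c\,(s/t)^{\kappa_0}k_{t,\theta}(x,y).
\]
Now integrate in $\theta$.

(d) Divide the segment from $x$ to $y$ into $n=\lceil R/\eps_0\rceil$ equal pieces, and apply Lemma~\ref{lem:conn} to each. Lemma~\ref{lem:tube} and integration over $\Theta^n$ give the claim with $N_0=nd$ and $M_0=N_0(1+\alpha)/\alpha$.
\end{proof}

\section{Small jumps}\label{sec:small}

In this section, we describe $P_s^\lambda$ for $s\le\lambda^\alpha$. We use Levi's method with a compactly supported first approximation. Each term of the resulting series then has bounded range.

\begin{theorem}[Expansion for small jumps]\label{thm:small}
Let $L\lambda\le\ell_0:=1/(6\Lambda^4)$.
\begin{enumerate}[(a)]
\item For $0<s\le\lambda^\alpha$, we have $P^\lambda_s=\sum_{m\ge0}Q^m_s$, where the function $Q^m_s(x,y)$ vanishes for $|x-y|>2\Lambda(m+1)\lambda$ and
\[
\|Q^m_s\|_s\le\frac{C^{m+1}(s/\lambda^\alpha)^{m/4}}{\Gamma(1+m/4)} .
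\]
\item For every $M>0$, there is $\eta_M\in(0,1]$ such that $P^\lambda_s\ge c_Mb_{s,M}$ for $0<s\le\eta_M\lambda^\alpha$.
\end{enumerate}
The constants do not depend on $L$ or $\lambda$.
\end{theorem}

The process $\lambda^{-1}X_{\lambda^\alpha s}$ solves the equation with coefficient $A(\lambda\,\cdot)$ and noise distributed like $Z^1$. For the rest of this section, we may thus assume $\lambda=1$ and $L\le\ell_0$. We put $\delta:=s^{1/\alpha}\le1$ and $\gamma:=\alpha/4$.

Let $g_s=\delta^{-d}g_1(\cdot/\delta)$ be the density of $Z_s$. Since $Z$ is symmetric and nondegenerate, $g_1$ is smooth and strictly positive \cite{Tay}. Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. Set $G_s:=\chi g_s$.

\begin{lemma}\label{lem:weight}
There is $W\in L^1\cap L^\infty$ such that $W_\delta:=\delta^{-d}W(\cdot/\delta)$ satisfies
\[
|\nabla^jG_s(w+h)|\le C\delta^{-j}(1+|w|/\delta)^{-\gamma}\,W_\delta(w)\qquad\text{for }j\le2,\ |h|\le\Lambda^2\delta .
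\]
The same bound holds for $g_s$.
\end{lemma}

\begin{proof}
Write $g_1=f*\pi$, where $f$ is the density of $Z^1_1$ and $\pi$ is the law of $Z_1-Z^1_1$. The exponent $\int_{|z|\le1}(1-\cos\xi\cdot z)\,\nu(\dd z)$ is smooth with polynomially bounded derivatives. By \eqref{nd}, it is at least $c|\xi|^\alpha$ for $|\xi|\ge1$. Hence $f$ is a Schwartz function. The measure $\pi$ has a finite moment of order $\gamma<\alpha$, so
\[
W(w):=\int(1+|w-z|)^{-d-1}(1+|z|)^\gamma\,\pi(\dd z)
\]
is bounded and integrable. It satisfies $(1+|w|)^\gamma|\nabla^jg_1(w)|\le CW(w)$ and $W(w+h)\le(1+|h|)^{d+1}W(w)$. Scaling and the product rule give the claim.
\end{proof}

With $\Delta_vf(x):=f(x+v)+f(x-v)-2f(x)$, the generator of the process is
\[
\cL f(x)=\frac12\int_{|z|\le1}\Delta_{A(x)z}f(x)\,\nu(\dd z).
\]
Let $\cL_0$ be the same operator with $A$ replaced by the identity. We define
\[
q_s(x,y):=|\det A(y)|^{-1}G_s\big(A(y)^{-1}(x-y)\big),\qquad\Phi_s:=(\cL_x-\partial_s)q_s .
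\]
Both functions vanish for $|x-y|>2\Lambda$.

\begin{lemma}\label{lem:error}
We have $\|q_s\|_s\le C$ and $\|\Phi_s\|_s\le Cs^{-3/4}$.
\end{lemma}

\begin{proof}
Let $|x-y|\le2\Lambda$ and $|z|\le1$. Put $w=A(y)^{-1}(x-y)$ and $B=A(y)^{-1}A(x)$, and
\[
w'=w+z,\qquad w''=w+Bz=A(y)^{-1}\big(x+A(x)z-y\big).
\]
For fixed $y$ and $z$, the maps $x\mapsto w,w',w''$ multiply distances by at least $1/(2\Lambda)$. For fixed $x$ and $z$, the same is true of the maps $y\mapsto w,w',w''$, because $\Lambda^{-1}-3\Lambda^3L\ge1/(2\Lambda)$. By \eqref{cov}, for any function $F$ and $v\in\{w,w',w''\}$,
\begin{equation}\label{transfer}
\big\|\one\{|x-y|\le2\Lambda\}\,F(v)\big\|_s\le C\big(\|F\|_{L^1}+\delta^d\sup|F|\big).
\end{equation}
This proves the bound on $q_s$. Next,
\[
|\det A(y)|\,\Phi_s(x,y)=e_s(w)+\frac12\int_{|z|\le1}\big(\Delta_{Bz}G_s(w)-\Delta_zG_s(w)\big)\,\nu(\dd z),
\]
where $e_s=(\cL_0-\partial_s)G_s$. We estimate $e_s$, the integral over $|z|\le\delta$, and the integral over $\delta<|z|\le1$. Note that $\delta^{\gamma-\alpha}=s^{-3/4}$.

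The equation satisfied by $g_s$ and the product rule for $\cL_0$ give
\[
e_s=g_s\cL_0\chi+\int_{|z|\le1}\big(\chi(\cdot+z)-\chi\big)\big(g_s(\cdot+z)-g_s\big)\,\nu(\dd z)-\chi\int_{|z|>1}\big(g_s(\cdot+z)-g_s\big)\,\nu(\dd z).
\]
Therefore
\[
\|e_s\|_{L^1}+\delta^d\sup|e_s|\le C+C\int_{|z|\le\delta}\frac{|z|^2}{\delta}\,\nu(\dd z)+C\int_{\delta<|z|\le1}|z|^\gamma\,\nu(\dd z)\le C\delta^{\gamma-\alpha}.
\]

For the integrals, we use $\|B\|\le\Lambda^2$, $\|B-I\|\le C|w|$ and $|w|\le2\Lambda^2$. Let $|z|\le\delta$. The gradient of $v\mapsto\Delta_vG_s(w)$ is $\nabla G_s(w+v)-\nabla G_s(w-v)$. So Lemma~\ref{lem:weight} and $|w|\le C|w|^\gamma$ yield
\[
|\Delta_{Bz}G_s(w)-\Delta_zG_s(w)|\le C|z|^2\delta^{-2}|w|\,(1+|w|/\delta)^{-\gamma}W_\delta(w)\le C|z|^2\delta^{\gamma-2}W_\delta(w).
\]
The integral of this bound over $|z|\le\delta$ is $C\delta^{\gamma-\alpha}W_\delta(w)$.

Let $\delta<|z|\le1$. By the symmetry of $\nu$, it suffices to integrate $|G_s(w'')-G_s(w')|$. We have $|w''-w'|\le C|z||w|$. Using Lemma~\ref{lem:weight} with $j=1$ if $|w''-w'|\le\delta$, and with $j=0$ otherwise, we obtain
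\[
|G_s(w'')-G_s(w')|\le C\Big(\frac{|z||w|}\delta\Big)^{\gamma}\sum_{v\in\{w',w''\}}(1+|v|/\delta)^{-\gamma}W_\delta(v).
\]
For both values of $v$, $|w|\le|v|+\Lambda^2|z|\le C|z|(1+|v|/\delta)$. The right-hand side is thus at most
\[
C\big(|z|^2/\delta\big)^\gamma\big(W_\delta(w')+W_\delta(w'')\big).
\]
Since $2\gamma<\alpha$, we have $\int_{|z|>\delta}(|z|^2/\delta)^\gamma\,\nu(\dd z)=C\delta^{\gamma-\alpha}$. Applying \eqref{transfer} to the three contributions completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $f\in C_c(\Rd)$. We first check that $q_sf\to f$ uniformly as $s\to0$. By \eqref{cov}, the region $|x-y|>K\delta$ contributes at most $C\sup|f|\int_{|w|>K/\Lambda}g_1$ to $q_sf(x)$. After the substitution $y=x-\delta\zeta$, the remaining part converges uniformly to
\[
f(x)\int_{|\zeta|\le K}|\det A(x)|^{-1}g_1\big(A(x)^{-1}\zeta\big)\,\dd\zeta .
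\]
Letting $K\to\infty$ proves the claim.

The function $(u,x)\mapsto q_uf(x)$ is smooth for $u>0$ and has compact support in $x$. It\^o's formula gives
\[
P^1_{s-\eps}q_\eps f=q_sf+\int_\eps^sP^1_{s-u}\Phi_uf\,\dd u .
\]
As $\eps\to0$, this becomes $P^1_s=q_s+\int_0^sP^1_{s-u}\Phi_u\,\dd u$. We iterate this identity, with $Q^0_s:=q_s$ and
\[
Q^m_s:=\int_{s_0+\dots+s_m=s}q_{s_0}\Phi_{s_1}\cdots\Phi_{s_m}\,\dd s_1\cdots\dd s_m .
\]
The integral of $(s_1\cdots s_m)^{-3/4}$ over this simplex is $\Gamma(1/4)^ms^{m/4}/\Gamma(1+m/4)$. So Lemma~\ref{lem:error} and \eqref{prod} give the bound on $\|Q^m_s\|_s$. The same integral shows that the remainder of the iteration tends to zero in total variation. The statement on supports is clear, and (a) follows.

For (b), let $|x-y|\le M\delta$ and $\Lambda M\delta<\frac12$. Then $q_s(x,y)\ge2c_M\delta^{-d}$ for some $c_M>0$, since $g_1$ is positive and continuous. The terms with $m\ge1$ add up to at most $Cs^{1/4}\delta^{-d}$ in absolute value. This is less than $c_M\delta^{-d}$ for small $s$.
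\end{proof}

\section{Lower bound}\label{sec:lower}

Both lower bounds in Theorem~\ref{thm:trunc} come from one estimate.

\begin{theorem}[Lower bound by chains]\label{thm:lower}
For $t\le t_*$ and $n\in\N$, we have $P^T_t\ge(c\,n^{-\kappa_0})^n\,k_t^n$.
\end{theorem}

The case $n=N$ is the lower bound in \eqref{hk}. If $\kappa$ is so large that $\sum_nn^{-\kappa n}(c\,n^{-\kappa_0})^{-n}\le\kappa$, summation gives $H^\kappa_t\le P^T_t$.

\begin{proof}
We start with $n=1$. Let $M\ge1$. Theorem~\ref{thm:small}(b), applied with $3^{1/\alpha}M$, gives a number $A_M\ge1$ with the following property. If $\lambda=A_Mr$ satisfies $\lambda\le T$ and $L\lambda\le\ell_0$, then
\[
P^\lambda_s\ge c_Mb_{t,M}\qquad\text{for }t/3\le s\le t .
\]
We use this for only two values of $M$, so the conditions on $\lambda$ hold once $t_*$ is small. In \eqref{inter} with $\lambda'=T$, we have $|\Pi|t\le2/\alpha$. The term without jumps gives
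\begin{equation}\label{near}
P^T_t\ge c_Mb_M .
\end{equation}
Now take $M=3$ and use the term with one jump, at a time in $[t/3,2t/3]$. By \eqref{bi}, $b_1V_{\theta,\tau}b_3\ge|B_1|V_{\theta,\tau}b_1$. Since $t|\tau|^{-1-\alpha}\ge\rho_t(\tau)$, we obtain
\[
P^T_t\ge c\int_\Sd\int_{A_3r<|\tau|\le T}V_{\theta,\tau}b_1\,\rho_t(\tau)\,\dd\tau\,\sigma(\dd\theta).
\]
The rest of $k_t$, which comes from $|\tau|\le A_3r$, is at most $Cb_{\Lambda A_3+1}$. By \eqref{near} with $M=\Lambda A_3+1$, we conclude that $P^T_t\ge ck_t$.

For general $n$, put $s=t/(n(d+1))$. The semigroup property and Theorem~\ref{thm:chains}(c) give
\[
P^T_t=(P^T_s)^{n(d+1)}\ge c^n\big(k_s^{d+1}\big)^n\ge(c\,n^{-\kappa_0})^nk_t^n.\qedhere
\]
\end{proof}

\section{Upper bound}\label{sec:upper}

\subsection{Upper bound by a series}

We first complete the proof of Theorem~\ref{thm:trunc}(a).

\begin{theorem}[Upper bound by chains]\label{thm:upper}
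If $\kappa$ is large enough, then $P^T_t\le H^{1/\kappa}_t$ for $t\le t_*$. In particular, $P^T_t(x,\cdot)$ has a density.
\end{theorem}

\begin{proof}
We use \eqref{inter} with $\lambda=r$ and $\lambda'=T$. Then $\Pi\le2^{1+\alpha}t^{-1}J$. Expand each factor $P^r_{t_j}$ by Theorem~\ref{thm:small}(a).

Fix the number $n$ of jumps, the maps $V_1,\dots,V_n$ that they induce, the times $t_0,\dots,t_n$, and the indices $m_0,\dots,m_n\ge0$ of the expansions. Put $m=\sum_jm_j$ and $l=n+1+m$. By \eqref{prod}, the function
\[
F:=|Q^{m_0}_{t_0}|\,V_1\,|Q^{m_1}_{t_1}|\cdots V_n\,|Q^{m_n}_{t_n}|
\]
is bounded by $C^lD\,r^{-d}$, where
\[
D:=\prod_{j=0}^n\frac{(t_j/t)^{m_j/4}}{\Gamma(1+m_j/4)} .
\]

Let $a=\lceil2\Lambda\rceil+3$ and $M_j=a(m_j+1)$, so that $\sum_jM_j=al$. If $F(x,y)\ne0$, there are points $z_0,\dots,z_n=y$ with
\[
|z_0-x|\le(M_0-3)r,\qquad|z_j-V_j(z_{j-1})|\le(M_j-3)r\quad(1\le j\le n).
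\]
By \eqref{bi}, these inequalities remain true with $M_j$ in place of $M_j-3$ if each of $z_0,\dots,z_{n-1}$ is moved by at most $r$. Hence $b_{M_0}V_1b_{M_1}\cdots V_nb_{M_n}(x,y)\ge|B_1|^nr^{-d}$ wherever $F\neq0$. It follows that
\[
F\le C^lD\;b_{M_0}V_1b_{M_1}\cdots V_nb_{M_n}.
\]

We integrate this over the jumps and the times. Theorem~\ref{thm:chains}(a) and Dirichlet's integral give
\[
b_{M_0}Jb_{M_1}\cdots Jb_{M_n}\le C^lk^{4al},\qquad
t^{-n}\int_{t_0+\dots+t_n=t}D=\frac1{\Gamma(n+1+m/4)}\le\frac C{\Gamma((l+3)/4)} .
\]
There are $2^{l-1}$ choices of $(n,m_0,\dots,m_n)$ with a given value of $l$. Therefore
\[
P^T_t\le\sum_{l\ge1}\frac{C^l}{\Gamma((l+3)/4)}\,k^{4al}.
\]
By Stirling's formula, the coefficient of $k^{4al}$ is at most $\kappa\,(4al)^{-4al/\kappa}$ for all $l$ if $\kappa$ is large.
\end{proof}

From now on, $\kappa$ is fixed so that both bounds in Theorem~\ref{thm:trunc}(a) hold.

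\subsection{Reduction to boundedly many jumps}

The next result replaces the series by a single power.

\begin{theorem}[Boundedly many jumps suffice]\label{thm:finite}
For every $M>0$, there is $N\in\N$, depending only on the data and $M$, such that for $t\le t_*$
\[
H^{1/\kappa}_t\le C_Mk_t^N+E_t,\qquad\text{where }\|E_t\|_t\le C_Mt^M .
\]
\end{theorem}

We begin with constant coefficients. For $S\ge1$, let $\mu_S$ be the image of the measure $\one\{r+|\tau|\le Sr\}\rho_t(\tau)\,\dd\tau\,\sigma(\dd\theta)$ under $(\theta,\tau)\mapsto\tau\theta$. The following lemma is a quantitative form of the elimination step in Carath\'eodory's theorem.

\begin{lemma}\label{lem:cara}
We have $\mu_S^{*(d+1)}\le C\mu_{2S}^{*d}$, with $C=C(d,\alpha)$. Consequently, $\mu_S^{*m}\le C^m\mu_{2^mS}^{*\min\{m,d\}}$ for all $m\in\N$.
\end{lemma}

\begin{proof}
Fix directions $\theta_0,\dots,\theta_d$ and a nontrivial relation $\sum_ja_j\theta_j=0$. For each $i$ with $a_i\ne0$, let $D_i$ be the set of $\tau\in\R^{d+1}$ for which $j=i$ minimizes $(r+|\tau_j|)/|a_j|$. These sets cover $\R^{d+1}$. On $D_i$, put
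\[
\tau'_j:=\tau_j-\tau_ia_j/a_i\qquad(j\ne i).
\]
Then $\sum_{j\ne i}\tau'_j\theta_j=\sum_j\tau_j\theta_j$. By minimality, $r+|\tau'_j|\le2(r+|\tau_j|)$, and so $\rho_t(\tau_j)\le2^{1+\alpha}\rho_t(\tau'_j)$. The map $\tau\mapsto(\tau_i,\tau')$ preserves Lebesgue measure. Integrating out $\tau_i$, we find for $f\ge0$ that
\begin{multline*}
\int_{D_i}f\Big(\sum_j\tau_j\theta_j\Big)\prod_j\one\{r+|\tau_j|\le Sr\}\rho_t(\tau_j)\,\dd\tau\\
\le\frac{2^{1+d(1+\alpha)}}\alpha\int_{\R^d}f\Big(\sum_{j\ne i}\tau'_j\theta_j\Big)\prod_{j\ne i}\one\{r+|\tau'_j|\le2Sr\}\rho_t(\tau'_j)\,\dd\tau' .
\end{multline*}
Summing over $i$ and integrating over the directions proves the first claim. The second follows by induction.
\end{proof}

Now set $S:=r^{-1/5}$. Split $k=k_<+k_>$, where $k_<$ is the contribution of the lengths with $r+|\tau|\le Sr$. Then
\begin{equation}\label{long}
\|k_<\|_t\le C,\qquad\|k_>\|_t\le CS^{-\alpha}=Ct^{1/5}.
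\end{equation}

\begin{lemma}\label{lem:run}
If $t\le t_*$ and $1\le m\le\log_2S$, then $k_<^m\le C^mk^{2d}$.
\end{lemma}

\begin{proof}
Consider a sequence $x=z_0,z_1,\dots,z_m=y$ that contributes to $k_<^m(x,y)$. Thus $|z_j-V_{\theta_j,\tau_j}(z_{j-1})|\le r$ with $|\tau_j|\le Sr$. All its points lie within $CmSr$ of $x$. By \eqref{lip},
\[
\Big|y-x-A(x)\sum_j\tau_j\theta_j\Big|\le mr+Cm^2S^2r^2\le(m+1)r ,
\]
where we use $m^2S^2r\le S^4r=r^{1/5}$ and take $t_*$ small. For fixed directions and lengths, each intermediate point ranges over a ball of radius $r$. Hence
\[
k^m_<(x,y)\le|B_1|^{m-1}r^{-d}\,\mu_S^{*m}\big(\{v:|y-x-A(x)v|\le(m+1)r\}\big).
\]
By Lemma~\ref{lem:cara}, we may replace $\mu_S^{*m}$ by $C^m\mu_{S^2}^{*m'}$, where $m'=\min\{m,d\}$.

The new lengths are at most $S^2r\le T$. By \eqref{freeze}, the chain from $x$ with these $m'$ jumps ends within $CS^4r^2\le r$ of $x+A(x)v$. Thus
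\[
k_<^m\le C^mJ^{m'}b_{m+2}.
\]
By \eqref{bi}, an error of size at most $r$ after each of the $m'$ jumps moves the endpoint by at most $2^dr$. Therefore $J^{m'}b_{m+2}\le Ck^{m'}b_{m+2+2^d}$. For small $t_*$, we have $(m+2+2^d)r\le\eps_0$, and Theorem~\ref{thm:chains}(b) bounds the last factor by $C^mk^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $N_1=\lceil5M\rceil$ and $N=N_1+2d(N_1+1)$. In the series for $H_t^{1/\kappa}$, expand $k^n$ into $2^n$ words in the letters $k_<$ and $k_>$. Let $E_t$ be the sum, with weights, of the words that have length $n>\log_2S$ or contain more than $N_1$ letters $k_>$.

For every $a>0$, we have $C^nn^{-n/\kappa}\le C_a2^{-an}$. The words with $n>\log_2S$ thus contribute at most $C_aS^{-a}$ to $\|E_t\|_t$, and we choose $a=5\alpha M$. By \eqref{long}, the words with more than $N_1$ letters $k_>$ contribute at most $Ct^{N_1/5}\sum_nC^nn^{-n/\kappa}\le Ct^M$.

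Each remaining word consists of at most $N_1$ letters $k_>\le k$ and at most $N_1+1$ runs of the letter $k_<$. Lemma~\ref{lem:run} applies to every run. So the word is at most $C_MC^nk^N$. Summing with the weights completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trunc}]
Part (a) and the lower bound in (b) follow from Theorems~\ref{thm:lower} and~\ref{thm:upper}. Given $R$, take $N_0$ and $M_0$ from Theorem~\ref{thm:chains}(d). Apply Theorem~\ref{thm:finite} with $M=M_0+d/\alpha$, and increase $N$ so that $N\ge N_0$. For $|x-y|\le R$, we get
\[
E_t(x,y)\le C_Rt^{M_0}\le C_Rk_t^N(x,y).
\]
This gives the upper bound in \eqref{hk}.
\end{proof}

\section{Stable noise}\label{sec:stable}

We now add the jumps that are longer than $T$.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Formula \eqref{inter} with $\lambda=T$ and $\lambda'=\infty$ reads
\[
P^\infty_t=e^{-\omega t}\sum_{m\ge0}[P^T]^m_t .
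\]
Together with Theorem~\ref{thm:trunc}(a), this proves (a). Together with Theorem~\ref{thm:lower}, it gives $P^\infty_t\ge c_NK^N_t$ for every $N$. This is the lower bound in (b) and (c).

For the upper bounds, abbreviate $H=H^{1/\kappa}$ and note that $\|H_s\|_s\le C$. Let $M'>d/\alpha$ be large. By Theorem~\ref{thm:finite}, there are $N\ge M'+1$ and a decomposition $H=H'+E$ into nonnegative kernels with
\[
H'_s\le C_{M'}k_s^N,\qquad\|E_s\|_s\le C_{M'}s^{M'}.
\]
Then $P_t^\infty\le C_{M'}K^N_t+\mathcal R_t$, where
\[
\mathcal R_t:=\sum_{m>N}[H]^m_t+\sum_{m\le N}\sum_{j=0}^m[H;E]^{m,j}_t .
\]
Here $[H;E]^{m,j}_t$ is $[H]^m_t$ with the factor $H_{t_j}$ replaced by $E_{t_j}$. We may also assume $N\ge N_0$. Theorem~\ref{thm:chains}(d) then gives
\begin{equation}\label{floor}
K^N_t(x,y)\ge k^N_t(x,y)\ge c_{R,M'}\,t^{M_0}\qquad\text{for }|x-y|\le R .
\end{equation}

The simplex of times has volume $t^m/m!$, so $\int\mathcal R_t(x,y)\,\dd y\le C_{M'}t^{M'}$. With $M'\ge M+M_0$, part (b) follows from \eqref{floor}.

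For (c), it suffices to show that
\begin{equation}\label{rem}
\sup\mathcal R_t\le C_{M'}t^{M'-d/\alpha}
\end{equation}
and to choose $M'\ge M_0+d/\alpha$. Under \eqref{in}, we have $\|\cJ F\|_s\le\max\{\omega,c_0\}\|F\|_s$. So \eqref{prod} gives $\|\mathcal R_t\|_t\le C_{M'}t^{M'}$, which implies \eqref{rem}.

Now assume \eqref{reg}, and let the constants depend on $c_0$ and $\beta$ as well. Suppose that $\tau,\tau'$ have the same sign, that $|\tau|,|\tau'|>T$, and that $V_{\theta,\tau}(x)$ and $V_{\theta',\tau'}(x)$ lie in a set $B$. Then $|\tau-\tau'|\le\Lambda\diam B$ and $|\theta-\theta'|\le2\Lambda T^{-1}\diam B$. Hence
\[
\cJ(x,B)\le C(\diam B)^{1+\beta}.
\]
By \eqref{bi}, the preimage of a ball of radius $s^{1/\alpha}$ under a map $V_{\theta,\tau}$ with $|\tau|\le T$ has diameter at most $Cs^{1/\alpha}$. It follows that
\[
\sup\cJ k_s\le Cs^{-\eta},\qquad\eta:=\frac{d-1-\beta}\alpha<1 .
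\]
Since $\sup_y\int k_s(x,y)\,\dd x\le C$, we also get $\sup\cJ H_s\le Cs^{-\eta}$.

In every term of $\mathcal R_t$ that ends with $\cJ H_{t_m}$, we use this bound and integrate the other factors in their second variable. The integral of $t_m^{-\eta}$ over the simplex is $\Gamma(1-\eta)t^{m-\eta}/\Gamma(m+1-\eta)$. So these terms add up to at most $C_{M'}t^{M'}$. The other terms end with $E_{t_m}$, which is at most $C_{M'}t^{M'-d/\alpha}$. This proves \eqref{rem}.
\end{proof}

\section{Failure of the frozen density}\label{sec:ex}

In this section, $Z$ is cylindrical, $T=1$, and $\eps>0$ is small and fixed. The constants may depend on $A$. Recall that the density of $A(z)Z_t$ at $y'$ is comparable to $\prod_i\rho_t\big((A(z)^{-1}y')_i\big)$.

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
(a) We arrange that a whole family of two-jump chains ends at one point. Let $v=e_2+\dots+e_d$. Choose $\varphi\in C_c^\infty((0,1))$ with $\varphi(s)=1/(1-s)$ on $[\frac14,\frac34]$. Let $A(x)$ have the columns
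\[
e_1+\eps\varphi(x_1)v,\ e_2,\ \dots,\ e_d,
\]
and put $y=e_1+\eps v$. Then $A(0)=A(y)=I$, and no coordinate of $y$ vanishes. So $\bar p_t\le Ct^d$ near $y$.

For each $s\in[\frac14,\frac34]$, the sequence $0,\,se_1,\,y$ is a chain with both directions equal to $e_1$ and lengths $s$ and $1-s$. Let $z$ be within $r/4$ of one of the points $se_1$, and let $y'\in B_{r/4}(y)$. By \eqref{step}, both $k_t(0,z)$ and $k_t(z,y')$ are at least $cr^{1+\alpha-d}$. The set of such $z$ has volume at least $cr^{d-1}$. Hence $k_t^2(0,y')\ge ct^2r^{1-d}$. Theorem~\ref{thm:lower} and $P^\infty_t\ge e^{-\omega t}P^T_t$ give the claim.

(b) Here a point that the frozen process reaches with two jumps requires three. Let $A(x)$ have the columns
\[
e_1+\eps\sin(x_2)e_3,\qquad e_2-\eps\sin(x_1)e_3,\qquad e_3,
\]
and put $y=(\frac12,\frac12,0)$. Then $A(0)y=A(y)y=y$, so $\bar p_t\ge ct^2/r$ on $B_{r/4}(y)$.

A chain from $0$ to $y$ with at most two jumps would need one jump of length $\frac12$ in each of the directions $e_1$ and $e_2$. Its endpoint would have third coordinate $\pm\frac\eps2\sin\frac12\ne0$. So no such chain exists.

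Take $N$ from Theorem~\ref{thm:trunc}(b) with $R=1$, and let $y'\in B_{r/4}(y)$. Consider a sequence of $N$ jumps that contributes to $k_t^N(0,y')$. For $i=1,2$, the lengths of its jumps in direction $e_i$ add up to $\frac12$ with an error of at most $(N+1)r$. By compactness, there is $\eta>0$ such that, for small $t$, at least three of the lengths have absolute value at least $\eta$. We may choose these three to include one jump in direction $e_1$ and one in direction $e_2$.

Once the other lengths are fixed, each of these two lengths is confined to an interval of length $Cr$, and $\rho_t\le Ct$ at the relevant values. Each therefore contributes a factor $Ctr$. The third contributes $\int_{|\tau|\ge\eta}\rho_t\le Ct$. Summing over the finitely many choices of directions and positions, we obtain
\[
k_t^N(0,y')\le Cr^{-3}(tr)^2\,t=Ct^{3-1/\alpha}.
\]
The claim follows from \eqref{hk}.
\end{proof}

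\end{document}
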